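\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leaf}{\mathrm{leaf}}
\newcommand{\vertex}{\mathrm{vertex}}
\newcommand{\CV}{\mathrm{CV}_\mathrm{GTR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{On the equations of non-equivariant tree models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
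We prove a local-to-global theorem for all algebraic tree models whose
transition matrices form a group. These include the general
time-reversible (GTR) model, finite mixtures on a common tree, and
covarion models, with unknown parameters shared by all edges. On any
tree, membership in such a model is decided by rank conditions on
flattenings and by the marginals on a bounded number of leaves. No
genericity is assumed. It follows that a wrong tree or a wrong model
can always be detected on a bounded number of species. We also show
that the theorem of Draisma and Kuttler on the full ideal does not
extend from equivariant models to GTR: for almost all binary trees,
the projective GTR variety needs equations of degree exponential in the
number of leaves.
\end{abstract}

\maketitle

\section{Set-up and theorems} \label{sec:Setup}

An alignment of DNA sequences from $n$ species gives a probability
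distribution on the $4^n$ possible columns. One would like to decide
whether this distribution can result from a given substitution process
on a given tree, using conditions that do not become more complicated
as $n$ grows. For equivariant models, where the transition matrices
are only required to commute with a permutation group, Draisma and
Kuttler \cite{DK09} reduced this problem to stars. Most models fitted
to real data are not equivariant. They have an unknown rate matrix
common to all edges, and hidden classes of sites that evolve in
different ways. Both features tie distant parts of the tree together.
This paper shows that a reduction to small trees survives for these
models, and that its ideal-theoretic form does not.

We work over $\CC$. A \emph{tree} is finite and rooted, and each of its
internal vertices has at least two children. For a non-empty set $S
\subseteq \leaf(T)$ we write $v(S)$ for its lowest common ancestor. The
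vertices $v(\{p,q\})$ with $p,q \in S$ form the \emph{induced tree}
$T|S$, whose leaf set is $S$.

Let $V=\CC^k$ and $W=\CC^h$ be the algebras of functions on $k$
observable and $h$ hidden states, with pointwise product and unit
$\one$. For a set $S$ of leaves put $V^S:=\bigotimes_{p \in S} V$. If $S
\subseteq S'$, then we regard $V^S$ as a subspace of $V^{S'}$ by putting
$\one$ in the remaining factors. A distribution at the leaves is, through
its expectation, an element $P$ of $L(T):=(V^{\leaf(T)})^*$. The
\emph{marginal} $P_S$ of any $P \in L(T)$ is its restriction to $V^S$.
For disjoint sets $B,E$ of leaves, the \emph{flattening} $P_{B|E}$ is the
bilinear form $(x,y) \mapsto P(x \otimes y)$ on $V^B \times V^E$.

\begin{de} \label{de:Model}
An \emph{invertible model} $M$ consists of a set $\Theta$ of shared
parameters in some affine space and, for each $\theta \in \Theta$,
\begin{enumerate}
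\item a linear form $\pi_\theta$ on $W$ with $\pi_\theta(\one)=1$,
\item a linear map $\omega_\theta \colon V \to W$ with
$\omega_\theta(\one)=\one$, and
\item a subgroup $H_\theta$ of $\GL(W)$ that fixes $\one$,
\end{enumerate}
such that $\{(\theta,\pi_\theta,\omega_\theta,A) \mid \theta \in
\Theta,\ A \in H_\theta\}$ is constructible.

Let $T$ be a tree. Choose $\theta$ and a matrix $A_v \in H_\theta$ for
the edge above each vertex $v$, the root being given a stem edge. For
inputs $x_p \in V$ at the leaves set
\begin{equation} \label{eq:Recursion}
f_p:=A_p\,\omega_\theta(x_p) \text{ at a leaf,} \qquad
f_v:=A_v\Bigl(\prod_{w \text{ child of } v} f_w\Bigr) \text{ elsewhere.}
\end{equation}
Then $\pi_\theta(f_{\mathrm{root}})$ is multilinear in the inputs. We
write $M(T) \subseteq L(T)$ for the set of all tensors so obtained.
\end{de}

Section \ref{sec:Statistics} explains how the usual models fit this
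definition. From now on a number is called \emph{bounded} if it has an
upper bound that depends on the model only.

\begin{de}
A \emph{clade} of $T$ is a single leaf, or the set of leaves below some
two or more children of one vertex. Put $s:=2^{h-1}$. A tensor $P \in
L(T)$ is \emph{flat} if each clade $C$, with complement $C^c$ in
$\leaf(T)$, has a subset $B$ with
\[ |B| \leq s \quad \text{and} \quad \rk P_{B|C^c}=\rk P_{C|C^c}. \]
\end{de}

Our main theorem reduces all trees, of any size and valency, to
finitely many.

\begin{thm} \label{thm:Local}
For each invertible model $M$ there is a number $N$ with the following
property. For any tree $T$, a tensor $P \in L(T)$ lies in $M(T)$ if and
only if $P$ is flat and $P_S \in M(T|S)$ for all non-empty sets $S$ of at
most $N$ leaves.

In particular, $M(T)$ is defined by a Boolean combination of polynomial
equations of bounded degree.
\end{thm}

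If the data are known to come from some invertible model on some tree,
then flatness need not be checked.

\begin{thm} \label{thm:Compare}
For any invertible models $M,M'$ with the same space $V$ there is a number
$N$ with the following property. If $T,T'$ are trees with the same leaves
and $P \in M'(T') \setminus M(T)$, then $P_S \notin M(T|S)$ for some set
$S$ of at most $N$ leaves.
\end{thm}

There is also a version for equations alone. A \emph{family} $X$ assigns
to each tree a Zariski closed set $X(T) \subseteq L(T)$, compatibly with
isomorphisms of trees, such that $P \in X(T)$ implies $P_S \in X(T|S)$.
The Zariski closures of an invertible model are an example.

\begin{thm} \label{thm:Identities}
For each family $X$ and each invertible model $M$ there is a number $N$
such that, for any tree $T$, a tensor $P \in M(T)$ lies in $X(T)$ as soon
as $P_S \in X(T|S)$ for all non-empty sets $S$ of at most $N$ leaves.
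\end{thm}

For an equivariant model on binary trees more is true. By \cite{DK09} the
ideal of the cone over the model is generated by minors of flattenings and
by equations derived from the tripod, and hence in bounded degree. Our last
theorem rules this out for the GTR model. Let $\CV(T) \subseteq L(T)$ be
the Zariski closure of the cone over the GTR distributions on $T$. A
\emph{cherry} is a vertex whose children are exactly two leaves.

\begin{thm} \label{thm:GTR}
Let $k \geq 4$ and let $T$ be a binary tree with $m \geq 2$ cherries. Every
set of polynomials with zero set $\CV(T)$ contains a polynomial of degree at
least
\[ 2^{(m-1)/(2k-2)}. \]
In particular, this holds for every generating set of $I(\CV(T))$.
\end{thm}

A uniformly random binary tree on $n$ labelled leaves has $(1/4+o(1))n$
cherries with probability tending to one \cite{McKenzie00}. So for DNA the
degree is almost always at least $2^{(1/24-o(1))n}$.

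\begin{re}
\begin{enumerate}
\item As in \cite{DK09}, the parameters are complex. The inequalities
satisfied by stochastic parameters are not treated here.
\item The proofs of Theorems \ref{thm:Local} and \ref{thm:Compare} are
effective, but give very large $N$. The proof of Theorem
\ref{thm:Identities} gives no bound.
\item Theorem \ref{thm:GTR} concerns the homogeneous ideal, which is the
object of \cite{DK09}. Its proof uses singular matrices and tensors of
coordinate sum zero. We do not know whether bounded degree suffices inside
the hyperplane of coordinate sum one.
\end{enumerate}
\end{re}

Earlier reductions to small trees are due to Sturmfels and Sullivant
\cite{Sturmfels05} for group-based models, to Allman and Rhodes
\cite{Allman08} for the general Markov model, and to \cite{DK09} for all
equivariant models; see \cite{Casanellas17} for local equations. Stars of
unbounded valency are treated set-theoretically in \cite{DK14,DE15}. For a
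single class of sites with $V=W$, Chang \cite{Chang96} recovers
non-degenerate parameters from triples of leaves. For mixtures and covarion
models there are identifiability theorems at generic parameters
\cite{Allman06b,Rhodes12}. Theorem \ref{thm:Local} needs no
identifiability. The GTR variety was introduced, in its algebraic form, by
Allman and Rhodes \cite{Allman06a}, who found some of its equations. It is
studied for a fixed eigenbasis in \cite{Casanellas23,Casanellas25}, where
local equations on quartets are given for the Tamura-Nei model and two
submodels. We know of no earlier lower bound for its equations that grows
with the tree.

Section \ref{sec:Tools} develops the tools for Theorems
\ref{thm:Local}--\ref{thm:Identities}, which are proved in Section
\ref{sec:Proofs}. Section \ref{sec:GTR} is independent of these two
sections and proves Theorem \ref{thm:GTR}.

\section{Acknowledgments}

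Several ideas below are borrowed. Lemma \ref{lm:Few} is a tree version of
rank concentration for invertible branching programs \cite{Agrawal13}, and
the comparison of two trees in Theorem \ref{thm:Compare} is in the spirit of
\cite{Gurjar14}. The word ``flat'' comes from moment problems
\cite{Curto96}. Lemma \ref{lm:Helly} is the known fact that algebraically
closed fields lack Keisler's finite cover property \cite{Keisler67}. Theorem
\ref{thm:Identities} applies the well-quasi-ordering method of
\cite{Draisma13,Barter15,Ghosh24}. Lemma \ref{lm:Jennrich} is Jennrich's
diagonalisation argument; see \cite{Leurgans93}.

\section{Relevance to statistics} \label{sec:Statistics}

In Definition \ref{de:Model}, $\pi_\theta$ is the initial distribution and
$\omega_\theta$ describes what is observed of a hidden state. The matrix
$A_v$ has row sums $1$ and acts on functions by conditional expectation.
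For stochastic parameters, $\pi_\theta(f_{\mathrm{root}})$ is therefore the
expectation of $\prod_p x_p$. The stem edge has no effect on $M(T)$ if the
initial distribution is stationary or unrestricted.

\begin{ex} \label{ex:Models}
\begin{enumerate}
\item For an \emph{equivariant model} with invertible transition matrices,
take $W=V$ and $\omega_\theta=\mathrm{id}$, and let $H_\theta$ consist of
the invertible matrices that fix $\one$ and commute with the given group.

\item For the \emph{GTR model}, again $W=V$ and $\omega_\theta=\mathrm{id}$.
Let $\cU$ be the set of pairs $(\pi,u)$, where $\pi \in (\CC^*)^k$ has sum
$1$ and $u=(u_0,\ldots,u_{k-1})$ is a basis of $V$ with $u_0=\one$ that is
orthonormal for
\[ \ip{x}{y}:=\sum_a \pi_a\, x(a)y(a). \]
Let $\cA_u$ be the algebra of operators that are diagonal in the basis $u$.
Take $\Theta=\cU$ and $\pi_\theta=\ip{\cdot}{\one}$, and let $H_\theta$
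consist of the invertible elements of $\cA_u$ that fix $\one$. The
Tamura-Nei and Felsenstein models arise by restricting $u$ and equating
eigenvalues.

\item For a \emph{mixture} of finitely many invertible models on one tree,
take the direct sum of the spaces $W$ and the product of the groups, and add
the weights to $\theta$. A class of invariable sites has the trivial group.

\item Let a rate matrix $Q$ on the hidden states be part of $\theta$, and
let $H_\theta$ be the group of invertible polynomials in $Q$ that fix
$\one$. It contains all $\exp(tQ)$. This gives algebraic versions of
\emph{covarion models} and of models with finitely many \emph{rate
classes}. As in \cite{Allman06a}, relations among the logarithms of
eigenvalues are not imposed.
\end{enumerate}
\end{ex}

In the following statement, the GTR distributions are those used in
practice: $A_v=\exp(t_vQ)$ with $t_v>0$, for a rate matrix $Q$ that is
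reversible with respect to a positive distribution $\pi$.

\begin{prop} \label{prop:Dense}
The variety $\cU$ is irreducible, and its real points with $\pi>0$ are
Zariski dense. The cone $\CV(T)$ is the closure, in the Zariski or the
Euclidean topology, of the set of tensors given by \eqref{eq:Recursion} with
$(\pi,u) \in \cU$ and arbitrary $A_v \in \cA_u$.
\end{prop}

\begin{proof}
The formulas
\begin{equation} \label{eq:Orth}
\pi_a=O_{a0}^2, \qquad u_i(a)=O_{ai}/O_{a0}
\end{equation}
map a dense open subset of $\mathrm{SO}_k(\CC)$ onto $\cU$, and
$\mathrm{SO}_k(\mathbb{R})$ is Zariski dense in $\mathrm{SO}_k(\CC)$. This
gives the first statement.

By the spectral theorem each reversible $Q$ lies in some $\cA_u$.
Conversely, fix a real $(\pi,u)$ with $\pi>0$. Let $Q \in \cA_u$ have
eigenvalues $0,-\mu_1,\ldots,-\mu_{k-1}$, where the $\mu_i$ are close to $1$
and linearly independent over $\mathbb{Q}$. Then $Q$ is close to $x \mapsto
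\ip{x}{\one}\one-x$, so it is a rate matrix. Distinct monomials in the
$e^{-\mu_i t}$ are linearly independent functions of $t>0$, so the scalar
multiples of the $\exp(tQ)$ are Zariski dense in $\cA_u$. Now use that
\eqref{eq:Recursion} is linear in each $A_v$, and that the two closures of a
constructible set agree.
\end{proof}

\section{Spanning and intersecting with few leaves} \label{sec:Tools}

We first choose coordinates in which marginalising simply deletes
parameters. This is where we use that $H_\theta$ is a group. For $\gamma \in
H_\theta$ define a product on $W$ by
\[ w *_\gamma w':=\gamma\bigl((\gamma^{-1}w)(\gamma^{-1}w')\bigr). \]
It is commutative and associative, and its unit is $\one$ for every
$\gamma$. Given $g \in H_\theta^{\vertex(T)}$, attach the value
$g_p\omega_\theta(x_p)$ to each leaf $p$, and attach to each internal vertex
$v$ the $*_{g_v}$-product of the values of its children. The value at the
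root defines a linear map $\varphi_g \colon V^{\leaf(T)} \to W$.

A clade $C$ with $|C| \geq 2$ consists of the leaves below certain children
of $v(C)$. Dividing these children into two non-empty groups gives a
\emph{splitting} $C=C_1 \sqcup C_2$ into clades. The trees $T|C_1$ and
$T|C_2$ have no common vertex, except possibly $v(C)$.

\begin{lm} \label{lm:Coordinates}
\begin{enumerate}
\item $M(T)$ is the set of all $\pi_\theta \circ \varphi_g$.
\item The restriction of $\varphi_g$ to $V^S$ is the map associated with
$T|S$ and the restriction of $g$ to $\vertex(T|S)$.
\item For a splitting $C=C_1 \sqcup C_2$ and $x_i \in V^{C_i}$ we have
\[ \varphi_g(x_1 \otimes x_2)=\varphi_g(x_1) *_{g_{v(C)}} \varphi_g(x_2). \]
\item For a clade $C$ and $y \in V^{C^c}$, the vector $\varphi_g(x \otimes
y)$ depends on $x \in V^C$ only through $\varphi_g(x)$.
\end{enumerate}
\end{lm}

\begin{proof}
Given the $A_v$, let $g_v$ be their product along the path from the root to
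$v$, with $A_v$ on the right. This defines a bijection of
$H_\theta^{\vertex(T)}$. By induction the value attached to $v$ is
$g_vA_v^{-1}f_v$, which at the root is $f_{\mathrm{root}}$. This proves (1).
A subtree whose inputs are all $\one$ has value $\one$, the unit of every
product, and this proves (2). The other statements follow from (2),
associativity and commutativity.
\end{proof}

For disjoint sets of leaves $B,E$ put
\[ U(B,E):=\{x \mapsto \varphi_g(x \otimes y) \mid y \in V^E\}
\subseteq \Hom(V^B,W). \]

\begin{lm} \label{lm:Few}
There are numbers $\beta(b,h)$, with $\beta(0,h)=2^{h-1}$, such that for all
$T,\theta,g$ and all disjoint $B,E$ with $|B| \leq b$, some $E' \subseteq E$
satisfies $|E'| \leq \beta(b,h)$ and $U(B,E')=U(B,E)$.
\end{lm}

\begin{proof}
For a clade $C$ put $U_C:=U(B \cap C,E \cap C)$, which is non-zero. Call $(|B
\cap C|,\dim U_C)$ the weight of $C$. Weights lie in $\{0,\ldots,b\} \times
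\{1,\ldots,hk^b\}$, which we order lexicographically. We claim that if the
weight of $C$ is the $j$-th element, then $U_C=U(B \cap C,E')$ for some $E'
\subseteq E \cap C$ of size at most $2^{j-1}$. The case $C=\leaf(T)$ gives
the lemma.

Replace $C$ by a minimal subclade with the same intersection with $B$ and
the same space $U_C$. If this is a single leaf, then we are done. Otherwise
take a splitting $C_1 \sqcup C_2$. Each $C_i$ has smaller weight: if $B \cap
C_i=B \cap C$, then $U_{C_i} \subseteq U_C$, and the inclusion is strict by
minimality. Induction gives sets $E_1',E_2'$. By Lemma
\ref{lm:Coordinates}(3) the space $U_C$ is spanned by products of elements
of $U_{C_1}$ and $U_{C_2}$, so $E':=E_1' \cup E_2'$ will do.
\end{proof}

\begin{cor} \label{cor:Flat}
Every $P \in M(T)$ is flat and satisfies $P_S \in M(T|S)$ for all $S$.
Moreover, for disjoint $B,E$ with $|B| \leq b$ we have $\rk P_{B|E}=\rk
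P_{B|E'}$ for some $E' \subseteq E$ of size at most $\beta(b,h)$.
\end{cor}

\begin{proof}
For flatness apply Lemma \ref{lm:Few} to the pair $(\emptyset,C)$ and use
Lemma \ref{lm:Coordinates}(4). The marginals are handled by Lemma
\ref{lm:Coordinates}(2). For the last statement compose the elements of
$U(B,E)$ with $\pi_\theta$.
\end{proof}

We say that a subset of $\CC^a$ has \emph{complexity} at most $D$ if it is a
Boolean combination of the zero sets of polynomials whose degrees add up to
at most $D$.

\begin{lm} \label{lm:Helly}
If finitely many subsets of $\CC^a$ of complexity at most $D$ have empty
intersection, then at most $1+D+\cdots+D^a$ of them already have empty
intersection.
\end{lm}

\begin{proof}
Let $Y \subseteq \CC^a$ be an irreducible variety of dimension $e$ and
degree $\delta$. We show by induction on $e$ that some at most
$\delta(1+D+\cdots+D^e)$ of the sets have an intersection that misses $Y$.
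As there are finitely many sets, one of them, say $Z$, meets $Y$ in a
non-dense subset. Let $f$ be the product of those polynomials in the
description of $Z$ that do not vanish identically on $Y$. Membership in $Z$
is constant on $Y \setminus \{f=0\}$, so $Z \cap Y \subseteq \{f=0\}$. If
$e=0$, then $Z$ misses $Y$. Otherwise, by B\'ezout's theorem, the components
of $Y \cap \{f=0\}$ have dimension $e-1$ and total degree at most $\delta
D$. Apply the induction hypothesis to them, and add $Z$.
\end{proof}

We will combine this with Chevalley's theorem, in the form of quantifier
elimination: the sets defined by a fixed first-order formula over $\CC$,
with arbitrary values for its parameters, have a common bound on their
complexity.

\section{Proofs of the local-to-global theorems} \label{sec:Proofs}

Fix a tree $T$ and a flat tensor $P \in L(T)$. For a clade $C$ let
$\Omega_C$ be the quotient of $V^C$ by the left kernel of $P_{C|C^c}$, and
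let $q_C$ be the quotient map. By flatness there is a non-empty $B_C
\subseteq C$ of size at most $s$ with $q_C(V^{B_C})=\Omega_C$. In particular
$\dim \Omega_C \leq k^s$. For a subclade $C' \subseteq C$, the inclusion
$V^{C'} \subseteq V^C$ induces a linear map $\iota \colon \Omega_{C'} \to
\Omega_C$. For a splitting, the tensor product induces a bilinear map $\nu
\colon \Omega_{C_1} \times \Omega_{C_2} \to \Omega_C$.

The following notion records what the rest of the tree may require of the
parameters in a clade.

\begin{de}
A \emph{task} consists of $\theta \in \Theta$, a clade $C$, and a subspace
$R \subseteq W \oplus \Omega_C$. It may also have a \emph{pin} $(v,\gamma)$,
where $v$ is $v(C)$ or an ancestor of it and $\gamma \in H_\theta$. Its
\emph{slack} is $\dim(R \cap W)$.

We say that $g \in H_\theta^{\vertex(T)}$ \emph{solves} the task on a
non-empty set $S \subseteq C$ if
\[ (\varphi_g(x),q_C(x)) \in R \quad \text{for all } x \in V^S, \]
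and if $g_v=\gamma$ in case there is a pin. If no such $g$ exists, then $S$
is an \emph{obstruction}.
\end{de}

Supersets of obstructions within $C$ are obstructions. By Lemma
\ref{lm:Coordinates}(2), a pin at a proper ancestor of $v(S)$ does not
affect solvability on $S$. To \emph{restrict} a task to a subclade $C'$ we
keep $\theta$ and the pin, and replace $R$ by its preimage under
$\mathrm{id}_W \oplus \iota$. This changes neither the slack nor the
obstructions contained in $C'$.

\begin{prop} \label{prop:Task}
For $j=0,\ldots,h$ there is a number $N_j$, depending only on $M$ and $j$,
such that each task of slack at most $j$ that has an obstruction has one of
size at most $N_j$.
\end{prop}

\begin{proof}
We use induction on $j$, putting $N_{-1}:=0$. Call a task \emph{critical} if
$C$ is an obstruction and no proper subclade is. By restricting to a minimal
subclade that is an obstruction, we may assume that the task is critical. We
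may also assume that $|C| \geq 2$, and that the pin, if there is one, is at
$v:=v(C)$.

\emph{First case: there is a pin $(v,\gamma)$.} Take a splitting $C=C_1
\sqcup C_2$. Call a pair of subspaces $R_i \subseteq W \oplus \Omega_{C_i}$
\emph{admissible} if each $R_i$ contains $(\one,q_{C_i}(\one \otimes \cdots
\otimes \one))$, each $R_i$ projects onto $\Omega_{C_i}$, and
\begin{equation} \label{eq:Admissible}
(w_1 *_\gamma w_2,\ \nu(z_1,z_2)) \in R \quad
\text{for all } (w_1,z_1) \in R_1,\ (w_2,z_2) \in R_2.
\end{equation}
Let $\tau_i(R_i)$ be the task $(\theta,C_i,R_i)$ with pin $(v,\gamma)$. For
$B_{C_1} \cup B_{C_2} \subseteq S \subseteq C$ we claim:
\begin{itemize}
\item[$(*)$] the given task is solvable on $S$ if and only if, for some
admissible pair, $\tau_i(R_i)$ is solvable on $S \cap C_i$ for $i=1,2$.
\end{itemize}
Indeed, given a solution $g$, let $R_i$ be the image of $V^{S \cap C_i}$
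under $(\varphi_g,q_{C_i})$. This pair is admissible by the choice of
$B_{C_i}$ and Lemma \ref{lm:Coordinates}(3). Conversely, solutions of the
two tasks agree at $v$, the only vertex that $T|C_1$ and $T|C_2$ can share.
So they combine into a single $g$, which solves the given task by
\eqref{eq:Admissible}.

Let $(R_1,R_2)$ be admissible. By $(*)$, for some $i$ the set $C_i$ is an
obstruction for $\tau_i(R_i)$. We show that this task has slack less than
$j$. Let $R_i'$ be the subspace in the restriction of the given task to
$C_i$. Inserting the distinguished element of the other subspace in
\eqref{eq:Admissible} gives $R_i \subseteq R_i'$. The restricted task is
solvable on $C_i$ by criticality, so $R_i \neq R_i'$. Both spaces project
onto $\Omega_{C_i}$, and therefore
\[ \dim(R_i \cap W)<\dim(R_i' \cap W)=\dim(R \cap W) \leq j. \]
For $j=0$ this shows that no admissible pair exists. For $j>0$ it shows that
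$\tau_i(R_i)$ has an obstruction of size at most $N_{j-1}$.

Choose bases of the spaces $\Omega$, and describe subspaces by spanning
matrices with $h+k^s$ columns. Let $Z$ be the set of admissible pairs. For
$i=1,2$ and each non-empty $S \subseteq C_i$ with $|S| \leq N_{j-1}$, let
$Z_S$ be the set of pairs for which $\tau_i(R_i)$ is solvable on $S$. We
have just seen that these finitely many sets have empty intersection.

Their complexity is bounded. The set $Z$ is defined by linear algebra in
bounded dimension. The definition of $Z_S$ quantifies only over the $g_w$
with $w \in \vertex(T|S)$, of which there are fewer than $2N_{j-1}$. It
involves $T$ only through the shape of $T|S$ and through whether $v(S)=v$.
So it is one of finitely many formulas, with $\theta$, $\gamma$ and the
matrix of $q_{C_i}$ on $V^S$ as parameters.

By Lemma \ref{lm:Helly}, $Z$ and a bounded number of the $Z_S$ already have
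empty intersection. By $(*)$, the union of the corresponding sets $S$ with
$B_{C_1}$ and $B_{C_2}$ is an obstruction. Its size is at most a bounded
number $N_j' \geq 1$.

\emph{Second case: there is no pin.} For $\gamma \in H_\theta$ let
$\tau_\gamma$ be the given task with the pin $(v,\gamma)$ added. Take a
minimal subclade $C' \subseteq C$ that is an obstruction for $\tau_\gamma$.
If $v(C') \neq v$, then $C'$ is a proper subclade on which the pin has no
effect, contrary to criticality. Hence the restriction of $\tau_\gamma$ to
$C'$ falls under the first case, and $\tau_\gamma$ has an obstruction of
size at most $N_j'$. Thus the finitely many sets
\[ \{\gamma \in H_\theta \mid \tau_\gamma \text{ is solvable on } S\},
\qquad \emptyset \neq S \subseteq C,\quad |S| \leq N_j', \]
have empty intersection. Their complexity is bounded for the same reason as
before. Lemma \ref{lm:Helly} gives a bounded number of sets $S$ whose union
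is an obstruction for all $\tau_\gamma$ at once, and hence for the given
task.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Local}]
The conditions are necessary by Corollary \ref{cor:Flat}. Conversely, let
$P$ be flat and not in $M(T)$. We look for a set $S$ of bounded size with
$P_S \notin M(T|S)$. If $P(\one \otimes \cdots \otimes \one) \neq 1$, then
any single leaf will do. Otherwise, for $C=\leaf(T)$ we can identify
$\Omega_C$ with $\CC$ and $q_C$ with $P$. For $\theta \in \Theta$ let
$\tau_\theta$ be the task without pin whose subspace is the graph of
$\pi_\theta$. By Lemma \ref{lm:Coordinates}, $P_S \in M(T|S)$ if and only if
the set
\[ \Theta_S:=\{\theta \in \Theta \mid \tau_\theta \text{ is solvable on }
S\} \]
is non-empty. So each $\tau_\theta$ has an obstruction, and by Proposition
\ref{prop:Task} the $\Theta_S$ with $|S| \leq N_h$ have empty intersection.
They have bounded complexity. By Lemma \ref{lm:Helly} a bounded number of
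them have empty intersection, and the union $S$ of their index sets
satisfies $\Theta_S=\emptyset$.

For the last statement, note that there are finitely many trees with at most
$N$ leaves, that $M$ is constructible on each of them, and that flatness is
a Boolean condition on minors of size at most $k^s+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Compare}]
Let $M$ and $M'$ have $h$ and $h'$ hidden states. Take $N$ at least
$2s+\beta(2s,h')$ and at least the number given by Theorem \ref{thm:Local}
for $M$. Suppose that $P \in M'(T')$ and that $P_S \in M(T|S)$ whenever $|S|
\leq N$. It suffices to show that $P$ is flat on $T$.

We construct non-empty sets $B_C$ by induction on the clade $C$ of $T$. For
a leaf take $B_C=C$. Otherwise take a splitting and put $B':=B_{C_1} \cup
B_{C_2}$. In $P(x_1 \otimes x_2 \otimes y)$ we can replace first $x_1$ by an
element of $V^{B_{C_1}}$ and then $x_2$ by an element of $V^{B_{C_2}}$, both
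independent of $y$. So $\rk P_{C|C^c}=\rk P_{B'|C^c}$. By Corollary
\ref{cor:Flat} for $M'$ and $T'$, this equals $\rk P_{B'|E}$ for some $E
\subseteq C^c$ of size at most $\beta(2s,h')$.

Now $S:=B' \cup E$ has at most $N$ elements. So $P_S$ lies in $M(T|S)$ and
is flat. As $B'=S \cap C$ is a clade of $T|S$, it has a non-empty subset
$B_C$ of size at most $s$ with $\rk P_{B_C|E}=\rk P_{B'|E}$. Then
\[ \rk P_{C|C^c}=\rk P_{B_C|E} \leq \rk P_{B_C|C^c} \leq \rk P_{C|C^c},
\]
so equality holds throughout.
\end{proof}

For Theorem \ref{thm:Identities} we order the children of each vertex from
left to right, and use Kruskal's tree theorem \cite{Kruskal60} in the
following form. In any infinite sequence of ordered trees with vertex labels
in a well-quasi-order, some tree admits an injection into a later one that
preserves lowest common ancestors and the left-to-right order and does not
decrease labels.

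\begin{proof}[Proof of Theorem \ref{thm:Identities}]
Let $Y(T)$ be the affine space whose points consist of a linear form $\pi$
on $W$, a linear map $V \to W$ preserving $\one$ at each leaf, and a
bilinear product on $W$ with two-sided unit $\one$ at each internal vertex.
Multiplying the values of children from left to right, and applying $\pi$ at
the root, gives a morphism $\Phi_T \colon Y(T) \to L(T)$. Its image contains
$M(T)$ by Lemma \ref{lm:Coordinates}. The coordinate projection $\rho_S
\colon Y(T) \to Y(T|S)$ satisfies $\Phi_T(y)_S=\Phi_{T|S}(\rho_S(y))$. So if
$J(T) \subseteq \CC[Y(T)]$ is the ideal generated by the pull-back of
$I(X(T))$, then $\rho_S^\sharp J(T|S) \subseteq J(T)$.

Order monomials lexicographically, with the coordinates of $\pi$ first,
followed by those of the vertices in depth-first order. Then $\rho_S^\sharp$
preserves the order. Encode a monomial by labelling each vertex with its
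type (leaf or internal), the exponents of its coordinates, and the exponents
of the coordinates of $\pi$. Labels of the same type are compared entrywise,
and labels of different types are incomparable. By Dickson's lemma this is a
well-quasi-order. An injection as in Kruskal's theorem identifies the first
tree with an induced tree $T|S$ of the second, in such a way that the
pull-back of the first monomial divides the second monomial.

Hence there are finitely many $F_i \in J(T_i)$ such that the leading
monomial of any non-zero element of any $J(T)$ is divisible by that of some
$\rho_S^\sharp F_i$ with $T|S \cong T_i$. Otherwise successive choices would
give an infinite sequence violating Kruskal's theorem. By the division
algorithm these $\rho_S^\sharp F_i$ generate $J(T)$. Let $N$ bound the
number of leaves of the $T_i$. If $P=\Phi_T(y)$ has $P_S \in X(T|S)$
whenever $|S| \leq N$, then all these generators vanish at $y$, and so $P
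\in X(T)$.
\end{proof}

\begin{ex}
Flatness cannot be left out of Theorem \ref{thm:Local}. Take the general
Markov model with $k=h=2$ on a star with $n \geq 4$ leaves, and let $P$ be
uniform on the binary words of even weight. All proper marginals are uniform,
and they lie in the model: take an initial distribution concentrated on one
state. But for a clade $C$ of $n-1$ leaves we have $\rk P_{C|C^c}=2$, while
$\rk P_{B|C^c}=1$ for all $B \subsetneq C$. So $P$ is not flat, and not in
the model.
\end{ex}

\section{Time-reversibility and exponential degrees} \label{sec:GTR}

Throughout this section $k \geq 4$. We will construct a $\PP^{k-1}$ whose
intersection with $\PP(\CV(T))$ has exponentially many isolated points. Each
of many cherries can be realised in two ways, which differ by a diagonal
matrix. Edges carrying the identity pass these diagonal matrices on, and
only their product is observed. Most of the work goes into showing that
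taking the closure does not destroy the isolated points.

Write $\TT:=(\CC^*)^k/\CC^* \subseteq \PP(V)$. Products and quotients of
vectors are entrywise. We fix a real point $(\pi,u) \in \cU$ with $\pi>0$,
and $\Lambda_0 \in \cA_u$, with the following properties.
\begin{enumerate}
\item[(G1)] No $u_i$ has a zero entry.
\item[(G2)] $\ip{u_1^2}{u_i} \neq 0$ for all $i$, and $\ip{u_1u_2}{u_i} \neq
0$ for all $i \geq 1$.
\item[(G3)] $\sum_i u_i(b)u_i(c)u_i(e)/u_i(a) \neq 0$ whenever $a \neq b$
and $c,e \notin \{a,b\}$.
\item[(G4)] $\Lambda_0$ has distinct non-zero eigenvalues, the symmetric
matrix $F:=\diag(\pi)\Lambda_0$ has no zero entry, and for each permutation
$\sigma \neq \mathrm{id}$ there are $a,b,c$ with
\[ F_{a,\sigma b}F_{b,\sigma c}F_{c,\sigma a} \neq
F_{b,\sigma a}F_{c,\sigma b}F_{a,\sigma c}. \]
\end{enumerate}

\begin{lm}
Such $\pi,u,\Lambda_0$ exist.
\end{lm}

\begin{proof}
By Proposition \ref{prop:Dense} it suffices to satisfy each inequality
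separately. For (G1) this is clear from \eqref{eq:Orth}. Up to permuting
$u_1,\ldots,u_{k-1}$, the non-trivial conditions in (G2) concern
$\ip{u_1^2}{u_1}$, $\ip{u_1^2}{u_2}$ and $\ip{u_1u_2}{u_3}$. These are
non-zero if $\pi$ is uniform, $u_1$ is real with distinct entries and a
non-zero sum of cubes, and $u_i$ is the orthonormal polynomial of degree $i$
in $u_1$.

The sum in (G3) is a non-zero multiple of $\sum_i
O_{bi}O_{ci}O_{ei}/O_{ai}$. This is unbounded near an orthogonal matrix
whose only zero entry is $O_{a1}$. Such a matrix is obtained by completing a
suitable column generically.

By the spectral theorem every real symmetric matrix with positive entries
occurs as $F$, so the last condition in (G4) can be tested on a generic
symmetric matrix. Take $a=\sigma b \neq b$ and $c \notin \{a,b\}$. Then
$F_{aa}$ occurs on the left and not on the right.
\end{proof}

By (G2), the map $\Lambda \mapsto \Lambda(u_1^2)$ is a bijection $\cA_u \to
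V$. Let $K \in \cA_u$ be given by $K(u_1^2)=u_1u_2$. It is real and
self-adjoint, its kernel is $\CC\one$, and
\begin{equation} \label{eq:K}
\Lambda(u_1u_2)=K\Lambda(u_1^2) \quad \text{for all } \Lambda \in \cA_u.
\end{equation}
For $r \in (\CC^*)^k$ let $E(r) \subseteq \PP(V)$ be the set of eigenlines
of $\diag(r)^{-1}K$, and let $E^+(r)$ consist of those with non-zero
eigenvalue. Call $r$ \emph{good} if its entries are distinct and $E(r)$ is a
finite subset of $\TT$.

\begin{lm} \label{lm:Good}
For each finite set $\Sigma \subseteq \TT$ there are a good $r$ and distinct
$z,z' \in E^+(r)$ with $z'/z \notin \Sigma$.
\end{lm}

\begin{proof}
Suppose that $Kz=\mu rz$ with $\mu \neq 0$ and $z \neq 0$. Let $J$ be the
zero set of $z$. Then $z$ lies in the space $L_J$ of vectors $x$ for which
both $x$ and $Kx$ vanish on $J$, and $r=Kz/(\mu z)$ outside $J$. So $r$ lies
in the image of a variety of dimension $\dim L_J+|J|$. If $J \neq
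\emptyset$, then $\dim L_J<k-|J|$. Indeed, otherwise $K$ would preserve the
functions vanishing on $J$, and hence also those supported on $J$. It would
then kill the indicator function of $J$ along with $\one$. So for general
$r$ we have $E(r) \subseteq \TT$. The map $([z],\mu) \mapsto Kz/(\mu z)$
goes between varieties of dimension $k$, so $E(r)$ is finite for general
$r$. Thus a general $r$ is good.

Now fix $[y] \in \Sigma \setminus \{1\}$. If $[z],[yz] \in E^+(r)$, then
$y^{-1}K(yz)$ is a multiple of $Kz$. Suppose that this held for general $z$.
The factor would be a rational function of degree zero whose denominator
divides all coordinates of $Kz$, so it would be constant, as $\rk K \geq 2$.
Then $Ky=0$, a contradiction. So the $z$ in question lie in a proper
subvariety, and by counting dimensions they do not occur for general $r$.

Finally, take $r$ general, real and positive. Then $\diag(r)^{-1}K$ is
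self-adjoint for a positive definite form and has rank $k-1 \geq 2$. So
$E^+(r)$ has at least two elements.
\end{proof}

The next two lemmas control limits. A superscript $t$ indexes a sequence,
and all conclusions are meant after passing to a subsequence.

\begin{lm} \label{lm:Jennrich}
Let $a_1,\ldots,a_k$ be a basis of $\CC^k$, let $b_1,\ldots,b_k$ be linearly
independent, and let $c_1,\ldots,c_k$ be pairwise linearly independent. If
$\sum_{i=1}^k a_i^t \otimes b_i^t \otimes c_i^t \to \sum_{i=1}^k a_i \otimes
b_i \otimes c_i$, then for some permutation $\sigma$ the $i$-th term tends to
$a_{\sigma i} \otimes b_{\sigma i} \otimes c_{\sigma i}$.
\end{lm}

\begin{proof}
Choose linear forms $\xi,\eta$ such that the $\xi(c_i)$ are non-zero and the
$\eta(c_i)/\xi(c_i)$ are distinct. Apply to the second factor a linear map
sending the $b_i$ to the standard basis of $\CC^k$, and contract the third
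factor with $\xi$ or $\eta$. This gives square matrices $S_\xi^t,S_\eta^t$.
For large $t$ the matrix $S_\eta^t(S_\xi^t)^{-1}$ exists and has the $a_i^t$
as an eigenbasis. Its limit has simple eigenvalues and eigenvectors $a_i$.
So the spectral projections converge, after a permutation. Applied to the
first factor, they extract the individual terms.
\end{proof}

\begin{lm} \label{lm:Rigid}
Let $(\pi^t,u^t) \to (\pi,u)$ in $\cU$ and let $\Lambda^t \in \cA_{u^t}$.
Suppose that there are $d^t,e^t \in (\CC^*)^k$ such that
$\diag(d^t)\Lambda^t\diag(e^t)$ tends to a permutation matrix. Then that
matrix is the identity, and $[d^te^t] \to 1$ in $\TT$.
\end{lm}

\begin{proof}
Moving a scalar into $d^t$, we may assume that $\Lambda^t$ tends to a
non-zero $\Lambda \in \cA_u$. Put $G^t:=\diag(\pi^t)\Lambda^t$, which is
symmetric, and $\tilde d^t:=d^t/\pi^t$. For some permutation $\sigma$, the
number $\tilde d^t_aG^t_{ab}e^t_b$ tends to $1$ if $b=\sigma a$ and to $0$
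otherwise. By symmetry
\[ \prod_a \tilde d^t_{\sigma a}G^t_{\sigma a,a}e^t_a
=\prod_a \tilde d^t_aG^t_{a,\sigma a}e^t_{\sigma a} \to 1, \]
so $\sigma$ is an involution. Put $w_a^t:=|\tilde d^t_ae^t_a|^{-1/2}$.
Multiplying the entries $(a,b)$ and $(b,a)$ shows that
$|G^t_{ab}|/(w^t_aw^t_b)$ also tends to $1$ if $b=\sigma a$ and to $0$
otherwise. In particular $w^t_aw^t_{\sigma a}$ stays bounded as $t \to
\infty$. We may assume that the order of the $w_a^t$ does not depend on $t$.
Then
\begin{equation} \label{eq:Zero}
\Lambda_{cc'}=0 \quad \text{whenever } c' \neq \sigma c
\text{ and } w^t_c \leq w^t_{\sigma c'},
\end{equation}
because in that case $w^t_cw^t_{c'}$ stays bounded.

Choose $a$ with $w^t_a$ minimal and put $b:=\sigma a$. By \eqref{eq:Zero},
row $a$ of $\Lambda$ is zero outside column $b$. So by (G1) the eigenvalue
of $\Lambda$ on $u_i$ is $\kappa u_i(b)/u_i(a)$, for some $\kappa \neq 0$.
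Suppose that $b \neq a$. Choose $c \notin \{a,b\}$ with $w^t_c$ minimal, and
choose $c' \notin \{a,b,\sigma c\}$, using $k \geq 4$. Then $\sigma c'
\notin \{a,b\}$, so \eqref{eq:Zero} gives
\[ 0=\Lambda_{cc'}=\kappa\,\pi_{c'}\sum_i u_i(b)u_i(c)u_i(c')/u_i(a), \]
contrary to (G3). Hence $b=a$ and $\Lambda=\kappa I$. If $\sigma$ were not
the identity, then some $c \neq \sigma c$ would have $w^t_c \leq w^t_{\sigma
c}$, and \eqref{eq:Zero} would give $\Lambda_{cc}=0$. So
$\sigma=\mathrm{id}$, and the diagonal entries show that $d^te^t \to
\kappa^{-1}\one$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GTR}]
Elements of $\cA_u$ are self-adjoint, and $\ip{xy}{z}$ is symmetric in
$x,y,z$. So we may suppress the root of $T$ and hang the tree from one of
its leaves $o$. The neighbour of $o$ then has two children $v_1,v_2$, and
the tensors of Proposition \ref{prop:Dense} take the form
\begin{equation} \label{eq:Hang}
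\ip{x_o}{A_o(f_{v_1}f_{v_2})},
\end{equation}
with $f_v$ as in \eqref{eq:Recursion}. At least $m-1$ cherries do not have
$o$ as a leaf, and they remain cherries. We \emph{mark} $\ell \geq (m-1)/2$
of them, no two of which are siblings. The leaves that differ from $o$ and
do not belong to a marked cherry are called \emph{ordinary}. Every unmarked
internal vertex has an ordinary leaf below it, since it has an unmarked
child.

By Lemma \ref{lm:Good} we can choose good vectors $r_1,\ldots,r_\ell$ such
that the product set $E^+(r_1) \cdots E^+(r_\ell) \subseteq \TT$ has at
least $2^\ell$ elements. Indeed, at each step let $\Sigma$ consist of the
quotients of the products found so far.

We now define $V$-valued multilinear maps $\Gamma_v$. At an ordinary leaf
put $\Gamma_p:=x_p$. At the $j$-th marked cherry, with inputs $x,y$, put
\[ \Gamma_v:=\ip{y}{u_1}\bigl(\ip{x}{u_1}\one+\ip{x}{u_2}r_j\bigr). \]
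At an unmarked internal vertex let $\Gamma_v$ be the product of the maps of
its children. For $d \in V$ set
\[ P_d:=\ip{x_o}{\Lambda_0(d\,\Gamma_{v_1}\Gamma_{v_2})} \in L(T), \]
which is linear in $d$, and let $Y:=\{[d] \in \PP(V) \mid P_d \in \CV(T)\}$.
We will show that
\begin{equation} \label{eq:Sandwich}
E^+(r_1) \cdots E^+(r_\ell) \subseteq Y \cap \TT \subseteq
E(r_1) \cdots E(r_\ell).
\end{equation}
The right-hand side is finite and $\TT$ is open, so $Y$ then has at least
$2^\ell$ isolated points. If polynomials of degree at most $D$ define the
cone $\CV(T)$, then so do their homogeneous components, and these cut out
$Y$ in $\PP^{k-1}$. By B\'ezout's theorem $Y$ has at most $D^{k-1}$ isolated
points. So $D \geq 2^{\ell/(k-1)}$, as required.

\emph{The first inclusion.} Let $[z_j] \in E^+(r_j)$, say $Kz_j=\mu_j
r_jz_j$. Above the $j$-th marked cherry put the element of $\cA_u$ that maps
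$u_1^2$ to $z_j$. Above its two leaves put
\[ x \mapsto \ip{x}{u_1}u_1+\mu_j^{-1}\ip{x}{u_2}u_2
\quad \text{and} \quad y \mapsto \ip{y}{u_1}u_1. \]
By \eqref{eq:K} we get $f_v=z_j\Gamma_v$ at this cherry. Put
$A_o:=\Lambda_0$, and put the identity on all other edges. Then
\eqref{eq:Hang} equals $P_d$ with $d=z_1 \cdots z_\ell$.

\emph{The second inclusion.} Let $[d] \in Y \cap \TT$. By Proposition
\ref{prop:Dense}, $P_d$ is a limit of tensors \eqref{eq:Hang} with
parameters $\pi^t,u^t,A_v^t$. We view the $k$ coordinates $\Gamma_v(a)$ and
$f^t_v(a)$ as multilinear forms. The $\Gamma_v(a)$ are linearly independent
if $v$ is unmarked, since they then contain the factors $x_p(a)$ for an
ordinary leaf $p$. They are pairwise independent if $v$ is marked, since
$r_j$ has distinct entries. So the coordinates of the maps at two siblings
can serve as the $b_i$ and $c_i$ in Lemma \ref{lm:Jennrich}, in one order or
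the other.

We first show that the shared parameters converge. Put
$F^t:=\diag(\pi^t)A_o^t$, and write $F^t_a,F_a$ for the columns of $F^t,F$.
Then
\[ \sum_a F^t_a \otimes f^t_{v_1}(a) \otimes f^t_{v_2}(a) \to
\sum_a d_aF_a \otimes \Gamma_{v_1}(a) \otimes \Gamma_{v_2}(a). \]
By Lemma \ref{lm:Jennrich} there are non-zero scalars $e_b^t$ and a
permutation $\sigma$ with $F^t_{ab}e^t_b \to F_{a,\sigma b}$. As $F^t$ is
symmetric, (G4) forces $\sigma=\mathrm{id}$, and then $e^t_b/e^t_a \to 1$.
After moving a scalar from $A^t_o$ to $A^t_{v_1}$ we have $F^t \to F$. Now
$\pi^t$ is the multiple of $F^t\one$ with sum $1$, and $F\one$ is a non-zero
multiple of $\pi$. So $\pi^t \to \pi$ and $A_o^t \to \Lambda_0$. Since
$\Lambda_0$ has simple eigenvalues, $u^t \to u$ after reordering and
changing signs. The convergence of the individual terms also gives
$\delta_1^t,\delta_2^t \in (\CC^*)^k$ with
\[ f^t_{v_i}/\delta_i^t \to \Gamma_{v_i} \quad \text{and} \quad
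\delta_1^t\delta_2^t \to d. \]
So the second inclusion follows from the next claim.

\emph{Claim. If $\delta^t \in (\CC^*)^k$ and $f_v^t/\delta^t \to \Gamma_v$,
then along a subsequence $[\delta^t]$ tends to a point of $\prod_j E(r_j)$,
where $j$ runs over the marked cherries at or below $v$.}

We use induction from the leaves. At an ordinary leaf we have
$\diag(\delta^t)^{-1}A_v^t \to I$, and Lemma \ref{lm:Rigid} gives
$[\delta^t] \to 1$.

Let $v$ be the $j$-th marked cherry. For large $t$ define $K^t \in
\cA_{u^t}$ in the same way as $K$, so that $K^t \to K$. Put
$z^t:=A_v^t((u_1^t)^2)$. Evaluating at the inputs $(u^t_1,u^t_1)$ and
$(u^t_2,u^t_1)$, and using \eqref{eq:K}, we find non-zero scalars
$\alpha^t,\beta^t$ with
\[ \alpha^tz^t/\delta^t \to \one \quad \text{and} \quad
\beta^tK^tz^t/\delta^t \to r_j. \]
So $r^t:=\beta^tK^tz^t/(\alpha^tz^t)$ tends to $r_j$, and $z^t$ is an
eigenvector of $\diag(r^t)^{-1}K^t$. Along a subsequence $[z^t]$ converges
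in $\PP(V)$, necessarily to a point of $E(r_j)$. By the first limit,
$[\delta^t]$ tends to the same point.

Finally, let $v$ be unmarked with children $w_1,w_2$. Let $b^t_a$ be the
columns of $\diag(\delta^t)^{-1}A^t_v$, and let $\varepsilon_a$ be the
standard basis vectors. Then
\[ \sum_a b^t_a \otimes f^t_{w_1}(a) \otimes f^t_{w_2}(a) \to
\sum_a \varepsilon_a \otimes \Gamma_{w_1}(a) \otimes \Gamma_{w_2}(a). \]
By Lemma \ref{lm:Jennrich} there are a permutation $\sigma$ and
$\eta_1^t,\eta_2^t \in (\CC^*)^k$ such that $f^t_{w_i}(a)/\eta^t_i(a) \to
\Gamma_{w_i}(\sigma a)$ and such that
$\diag(\delta^t)^{-1}A_v^t\diag(\eta_1^t\eta_2^t)$ tends to the matrix of
$\sigma$. Lemma \ref{lm:Rigid} gives $\sigma=\mathrm{id}$ and
$[\eta_1^t\eta_2^t/\delta^t] \to 1$. The induction hypothesis applies to
$\eta_1^t$ and $\eta_2^t$, and their limits lie in $\TT$. This proves the
claim, and with it \eqref{eq:Sandwich} and the theorem.
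\end{proof}

\begin{re}
The points in the first inclusion were all realised with the same $(\pi,u)$.
So the bound also holds for the model with this fixed eigenbasis, in the
sense of \cite{Casanellas23}, and for every closed cone between that model
and $\CV(T)$. Knowing a generic eigenbasis in advance therefore does not
remove the need for exponential degree. For the Kimura 3-parameter model,
where \cite{Sturmfels05,DK09} give bounded degree, we have $u_1^2=\one$, and
(G2) fails.
\end{re}

\end{document}
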